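\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\lamin}{\lambda_{\min}^+}
\newcommand{\ep}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[The spinorial $\tau$-invariant and $0$-dimensional surgery]{A short proof of the $0$-dimensional surgery theorem for the spinorial $\tau$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact Riemannian spin manifold $(M,g,\chi)$, let $\lamin(M,g,\chi)$ be the infimum of the first non-negative Dirac eigenvalue over the unit volume metrics conformal to $g$. Ammann and Humbert showed that, if the Dirac operator is invertible, this number is a limit of the corresponding numbers on any manifold obtained from $M$ by $0$-dimensional surgery. We give a direct proof which uses no minimizers, no nonlinear equation and no comparison with the sphere. An arbitrary spinor is cut off once, at a place of the neck where it is small, and is then regarded as a spinor on $M$.
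\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,\chi)$ is a compact manifold without boundary of dimension $n\geq2$, with an orientation and a spin structure $\chi$. It need not be connected. Remove disjoint small open balls $B_p$, $B_q$ around two points $p,q\in M$, and join the two boundary spheres by a cylinder in the standard way compatible with the orientation. This gives
$$M^\#=\bigl(M\setminus(B_p\cup B_q)\bigr)\cup\bigl([0,1]\times S^{n-1}\bigr).$$
Let $\chi^\#$ be any spin structure on $M^\#$ which agrees with $\chi$ on $M\setminus(B_p\cup B_q)$. Then $(M^\#,\chi^\#)$ is said to arise from $(M,\chi)$ by \emph{$0$-dimensional surgery}. The size of the balls plays no role.

Write $\lambda_1^+(g)$ for the smallest non-negative eigenvalue of the Dirac operator $D=D_g$ of a metric $g$, and put
$$\lamin(M,g,\chi):=\inf_{h\in[g]}\lambda_1^+(h)\Vol(M,h)^{1/n},\qquad
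\tau(M,\chi):=\sup_g\lamin(M,g,\chi),$$
where $[g]$ is the conformal class of $g$. The purpose of this article is to give a short proof of the following theorem of Ammann and Humbert \cite[Theorem~1.1]{AH08}.

\begin{theorem}\label{main}
Suppose that the Dirac operator of $(M,g,\chi)$ is invertible, and that $(M^\#,\chi^\#)$ arises from $(M,\chi)$ by $0$-dimensional surgery. Then $M^\#$ carries metrics $g_\ep^\#$, $\ep>0$, with invertible Dirac operator and
$$\lim_{\ep\to0}\lamin(M^\#,g^\#_\ep,\chi^\#)=\lamin(M,g,\chi).$$
\end{theorem}

Metrics with harmonic spinors have $\lamin=0$. Taking the supremum over $g$ therefore gives the monotonicity of $\tau$.

\begin{corollary}\label{monotone}
If $(M^\#,\chi^\#)$ arises from $(M,\chi)$ by $0$-dimensional surgery, then $\tau(M^\#,\chi^\#)\geq\tau(M,\chi)$.
\end{corollary}

As observed in \cite{AH08}, this determines $\tau$ for surfaces in terms of the mod~$2$ index $\alpha(M,\chi)\in\mathbb Z/2\mathbb Z$.

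\begin{corollary}\label{surfaces}
If $n=2$ and $M$ is connected, then
$$\tau(M,\chi)=\begin{cases}2\sqrt\pi&\text{if }\alpha(M,\chi)=0,\\ 0&\text{if }\alpha(M,\chi)=1.\end{cases}$$
\end{corollary}

All arguments below apply equally to $-D$, and so give the same statements for the first non-positive eigenvalue.

We now relate the proof to earlier work. The torus was treated in \cite{AH06}, by transplanting cut-off spinors to the sphere. We know of two proofs of Theorem~\ref{main}: the original one, and the one contained in the surgery theorem of Ammann, Dahl and Humbert \cite{ADH}, which covers all codimensions $\geq2$. Both use the Aubin type inequality $\lamin(M^\#)\leq\lamin(S^n)$ of \cite{Am03,AGHM}. Both then invoke Ammann's theorem \cite{Am09} that, when this inequality is strict, the infimum is realized by a solution of the critical equation $D\psi=\lambda|\psi|^{2/(n-1)}\psi$. In \cite{AH08} these solutions are cut off on annuli carrying little mass. Two cases are distinguished, according to whether a fixed part of the mass stays in $M$ or enters the neck, and in each case harmonic spinors are ruled out in a separate step. In \cite{ADH} one passes to limit solutions on limit spaces.

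Our proof needs neither the Aubin type inequality nor the existence theorem, and it has no cases. Its model is Kobayashi's proof \cite{Ko} of the corresponding inequality for the Yamabe invariant, from which we take the idea of cutting a long cylindrical neck at a place chosen by the pigeonhole principle. After one such cut, the whole of $M^\#$ is conformally an open subset of $M$. For the Dirac operator there is an obstacle. The error made by cutting off a spinor $\psi$ is a small fraction of a norm of $\psi$, whereas the relevant functional only controls $D\psi$, which might even vanish. The point of this article is that the same cut removes the obstacle. The Sobolev inequality of $M$, applied to the cut-off spinor, bounds the error by a small fraction of a norm of $D\psi$. Invertibility and the sharp bound then follow together, for all spinors at once; see Lemma~\ref{key}.

The remaining steps are the variational formula of Lott and Ammann \cite{Lo,Am03}, the reduction to metrics which are flat near $p$ and $q$, and the easy half of the limit. They follow the same lines as in \cite{AH08}, and we prove them in full. Apart from the spectral theorem and elementary inequalities, the proof of Theorem~\ref{main} quotes only the three standard facts \eqref{perturb}, \eqref{conf} and \eqref{sobolev}.

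Section~\ref{sec.prelim} collects these facts and two elementary lemmas. Section~\ref{sec.flat} flattens the metric near $p$ and $q$, and Section~\ref{sec.metrics} describes the metrics on $M^\#$. Theorem~\ref{main} is proved in Section~\ref{sec.proof} and Corollary~\ref{surfaces} in Section~\ref{sec.surf}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation}
All spinors are smooth, and spin structures are usually omitted from the notation. We use the exponents
$$r:=\frac{2n}{n+1},\qquad s:=\frac{2n}{n-1},\qquad\text{which satisfy}\qquad\frac1r+\frac1s=1,\quad\frac1r=\frac1n+\frac1s.$$
The $L^k$-norm over the whole manifold is written $\|\cdot\|_k$, and
$$Q(\psi):=\int\Real\langle D\psi,\psi\rangle\,dv.$$

\subsection{Changing the metric}
For two metrics $g,h$ on $M$, Bourguignon and Gauduchon \cite{BG} construct a fibrewise isometry $\beta$ from the spinor bundle of $g$ to that of $h$. Their formula for $D_h$ \cite[Th\'eor\`eme~20]{BG} gives the pointwise estimate
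\begin{equation}\label{perturb}
|\beta^{-1}D_h\beta\psi-D_g\psi|\leq a(h)\bigl(|\psi|+|\nabla^g\psi|\bigr),
\end{equation}
where the constant $a(h)$ tends to $0$ as $h\to g$ in $C^1$.

If $h=f^2g$ and $\tilde\psi:=f^{-\frac{n-1}2}\beta\psi$, then \cite{Hit,Hij}
\begin{equation}\label{conf}
D_h\tilde\psi=f^{-\frac{n+1}2}\beta D_g\psi .
\end{equation}
Since $dv_h=f^n\,dv_g$, the map $\psi\mapsto\tilde\psi$ preserves each of the three numbers
\begin{equation}\label{three}
\|\psi\|_s,\qquad\|D\psi\|_r,\qquad Q(\psi).
\end{equation}
This is a local computation, so it also applies to compactly supported spinors on open subsets.

\subsection{The Sobolev inequality}
Let $D$ be invertible on $(M,g)$. As $1<r<n$, elliptic theory shows that $D^{-1}:L^r\to W^{1,r}$ is bounded (see e.g.\ \cite{Ta}), and $W^{1,r}$ embeds into $L^s$. So there is a constant $S=S(M,g,\chi)$ such that every spinor on $M$ satisfies
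\begin{equation}\label{sobolev}
\|\psi\|_s+\|\nabla\psi\|_r\leq S\,\|D\psi\|_r .
\end{equation}

\subsection{The variational formula}
For invertible $D$ we put
$$\mu(M,g):=\sup_{\psi\neq0}\frac{Q(\psi)}{\|D\psi\|_r^2}.$$
This number is positive because $D$ has positive eigenvalues. It is at most $S$ by H\"older's inequality and \eqref{sobolev}.

\begin{lemma}[\cite{Lo,Am03}]\label{variational}
If $D$ is invertible, then $\lamin(M,g)=1/\mu(M,g)$.
\end{lemma}

\begin{proof}
Let $h=f^2g$. By \eqref{conf}, $D_h$ is invertible. Expansion in eigenspinors shows that $\lambda_1^+(h)$ is the infimum of $\int|D_h\tilde\psi|^2\,dv_h$ under the constraint $Q(\tilde\psi)=1$. By \eqref{conf} again,
$$\lamin(M,g)=\inf_{Q(\psi)=1}\ \inf_{f>0}\ \|f\|_n\int_Mf^{-1}|D\psi|^2\,dv_g .$$
The inner infimum is at least $\|D\psi\|_r^2$ by H\"older's inequality. For $f=(|D\psi|^2+\delta)^{1/(n+1)}$ with $\delta>0$, the expression is at most $\|f\|_n^{n+1}$, which tends to $\|D\psi\|_r^2$ as $\delta\to0$. Hence $\lamin(M,g)=\inf_{Q(\psi)=1}\|D\psi\|_r^2=1/\mu(M,g)$.
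\end{proof}

\subsection{Cutting off a spinor}

\begin{lemma}\label{cutoff}
On a compact Riemannian spin manifold, let $\psi$ be a spinor and let $\eta$ be a smooth function with values in $[0,1]$ which equals $1$ outside a measurable set $A$. Put $m:=\|\psi\|_{L^s(A)}$. Then
\begin{align}
\|\psi\|_s&\leq\|\eta\psi\|_s+m,\label{c1}\\
\|D(\eta\psi)\|_r&\leq\|D\psi\|_r+\|d\eta\|_n\,m,\label{c2}\\
|Q(\eta\psi)-Q(\psi)|&\leq\|D\psi\|_r\,m.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
The first estimate is the triangle inequality. The second follows from $D(\eta\psi)=\eta D\psi+d\eta\cdot\psi$ and H\"older's inequality, as $d\eta=0$ outside $A$. Clifford multiplication is skew-adjoint, so $\Real\langle d\eta\cdot\psi,\psi\rangle=0$. Thus
$$Q(\psi)-Q(\eta\psi)=\int_A(1-\eta^2)\Real\langle D\psi,\psi\rangle\,dv,$$
and H\"older's inequality gives the third estimate.
\end{proof}

\section{Reduction to metrics that are flat near $p$ and $q$}\label{sec.flat}

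Fix a smooth function $\rho:[0,\infty)\to[0,1]$ with $\rho=1$ on $[0,1]$ and $\rho=0$ on $[2,\infty)$.

\begin{proposition}\label{flat}
Let $D_g$ be invertible. For small $\ep>0$ there are metrics $g_\ep$ on $M$, flat near $p$ and $q$ and with invertible Dirac operator, such that $\mu(M,g_\ep)\to\mu(M,g)$ as $\ep\to0$.
\end{proposition}

\begin{proof}
In normal coordinates $x$ around $p$ and around $q$, set
$$(g_\ep)_{ij}:=g_{ij}+\rho(|x|/\ep)\,(\delta_{ij}-g_{ij}),$$
and let $g_\ep:=g$ elsewhere. This metric is Euclidean for $|x|\leq\ep$. Since $g_{ij}-\delta_{ij}=O(|x|^2)$ and $\partial_kg_{ij}=O(|x|)$, we have $g_\ep\to g$ in $C^1$.

Consider the spinors $\psi$ on $(M,g)$ with $\|D\psi\|_r=1$. By \eqref{sobolev}, the norms $\|\psi\|_s$, $\|\psi\|_r$ and $\|\nabla\psi\|_r$ are bounded independently of $\psi$. So \eqref{perturb} gives $\|\beta^{-1}D_{g_\ep}\beta\psi-D\psi\|_r\to0$ uniformly in $\psi$. Moreover $dv_{g_\ep}/dv_g\to1$ uniformly on $M$. With H\"older's inequality we obtain
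$$\|D_{g_\ep}\beta\psi\|_r=1+o(1),\qquad Q(\beta\psi)=Q(\psi)+o(1),\qquad|Q(\psi)|\leq S,$$
uniformly in $\psi$, where the quantities involving $\beta\psi$ refer to $g_\ep$. Every non-zero spinor on $(M,g_\ep)$ is a multiple of some $\beta\psi$. Hence $D_{g_\ep}$ is invertible for small $\ep$, and $\mu(M,g_\ep)=\mu(M,g)+o(1)$.
\end{proof}

\section{The metrics on $M^\#$}\label{sec.metrics}

In this section $g$ is flat near $p$ and $q$. Multiplying $g$ by a constant does not change $\mu$, so we may assume that the balls $B_p(2)$ and $B_q(2)$ of radius $2$ are disjoint and Euclidean, with oriented Euclidean coordinates $x$. Put
$$K:=M\setminus\bigl(B_p(1)\cup B_q(1)\bigr).$$
Choose a metric $g_\infty$ on $M\setminus\{p,q\}$ which is conformal to $g$ and equals $|x|^{-2}g$ for $0<|x|<3/2$ in both balls. The substitution $|x|=e^{-t}$ shows that $(M\setminus\{p,q\},g_\infty)$ consists of $K$ and two standard half-cylinders $[0,\infty)\times S^{n-1}$.

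For an integer $L\geq1$, replace the two half-cylinders by a single cylinder of length~$L$:
$$M_L:=(K,g_\infty)\cup\bigl([0,L]\times S^{n-1}\bigr).$$
One end is attached by the identity of $S^{n-1}$ and the other by a reflection, so that the orientation of $K$ extends. The metric is a product near $\partial K$, so $M_L$ is a smooth Riemannian manifold. After reparametrizing the interval, it is $M^\#$ with a Riemannian metric, and we give it the spin structure $\chi^\#$.

\begin{lemma}\label{transplant}
Let $0<t<L$. There is a bijection, preserving the three numbers \eqref{three}, between the spinors on $M_L$ which vanish near $\{t\}\times S^{n-1}$ and the spinors on $(M,g)$ which vanish near $\overline{B_p(e^{-t})}\cup\overline{B_q(e^{t-L})}$.
\end{lemma}

\begin{proof}
The complement of $\{t\}\times S^{n-1}$ in $M_L$ consists of $K$ and two cylinders of lengths $t$ and $L-t$. So does the complement of the two closed balls in $(M\setminus\{p,q\},g_\infty)$. The resulting isometry is the identity on $K$. Both complements deformation retract onto $K$, where $\chi^\#$ and $\chi$ agree, so the isometry lifts to the spin structures. Now pass from $g_\infty$ to $g$ by \eqref{conf}, and extend by zero.
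\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec.proof}

We keep the setting of Section~\ref{sec.metrics} and assume that $D_g$ is invertible. Write $\mu:=\mu(M,g)$, and let $S$ be the constant in \eqref{sobolev} for $(M,g)$. Fix a smooth function $\zeta:\mathbb R\to[0,1]$ which equals $1$ outside $(0,1)$ and vanishes near $1/2$, and put
$$c:=\Bigl(\Vol(S^{n-1})\int_0^1|\zeta'(t)|^n\,dt\Bigr)^{1/n}.$$
The first lemma is the heart of the proof.

\begin{lemma}\label{key}
Suppose that $L^{1/s}>1+cS$, and put $\delta_L:=S/(L^{1/s}-1-cS)$. Then the Dirac operator of $M_L$ is invertible, and
$$\mu(M_L)\leq(1+c\delta_L)^2\mu+\delta_L .$$
\end{lemma}

\begin{proof}
Let $\psi$ be any spinor on $M_L$. Among the $L$ pieces $[j,j+1]\times S^{n-1}$, $0\leq j<L$, of the neck there is one, say $A$, such that $m:=\|\psi\|_{L^s(A)}$ satisfies
$$L^{1/s}m\leq\|\psi\|_s .$$
Let $\eta:=\zeta(t-j)$ on $A$ and $\eta:=1$ elsewhere, so that $\|d\eta\|_n=c$. The spinor $\eta\psi$ vanishes near $\{j+\frac12\}\times S^{n-1}$. By Lemma~\ref{transplant} it therefore obeys the two inequalities which hold for all spinors on $M$:
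\begin{equation}\label{fromM}
\|\eta\psi\|_s\leq S\,\|D(\eta\psi)\|_r,\qquad Q(\eta\psi)\leq\mu\,\|D(\eta\psi)\|_r^2 .
\end{equation}
The first of these, together with \eqref{c1} and \eqref{c2}, gives
\begin{equation}\label{absorb}
L^{1/s}m\leq\|\psi\|_s\leq m+S\bigl(\|D\psi\|_r+cm\bigr).
\end{equation}
Moving the terms containing $m$ to the left, we find
$$m\leq\delta_L\|D\psi\|_r .$$
If $D\psi=0$, then $m=0$, and \eqref{absorb} forces $\psi=0$. So the Dirac operator of $M_L$ is invertible. The second inequality in \eqref{fromM}, together with \eqref{c3} and \eqref{c2}, now gives
$$Q(\psi)\leq\mu\bigl(\|D\psi\|_r+cm\bigr)^2+\|D\psi\|_r\,m
\leq\bigl((1+c\delta_L)^2\mu+\delta_L\bigr)\|D\psi\|_r^2 ,$$
as claimed.
\end{proof}

The reverse inequality comes from moving test spinors in the other direction.

\begin{lemma}\label{easy}
$\liminf_{L\to\infty}\mu(M_L)\geq\mu$.
\end{lemma}

\begin{proof}
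Let $\varphi$ be a spinor on $(M,g)$ with $\|D\varphi\|_r=1$ and $Q(\varphi)>0$. For $0<\ep<1$ let $\eta_\ep:=1-\rho(|x|/\ep)$ on $A_\ep:=B_p(2\ep)\cup B_q(2\ep)$, and $\eta_\ep:=1$ elsewhere. By scaling, $c':=\|d\eta_\ep\|_n$ does not depend on $\ep$, while $m_\ep:=\|\varphi\|_{L^s(A_\ep)}\to0$ as $\ep\to0$. Take $\ep$ so small that $m_\ep<Q(\varphi)$. As soon as $e^{-L/2}<\ep$, Lemma~\ref{transplant} with $t=L/2$ turns $\eta_\ep\varphi$ into a spinor on $M_L$. By \eqref{c2} and \eqref{c3},
$$\liminf_{L\to\infty}\mu(M_L)\geq\frac{Q(\eta_\ep\varphi)}{\|D(\eta_\ep\varphi)\|_r^2}\geq\frac{Q(\varphi)-m_\ep}{(1+c'm_\ep)^2}.$$
Let $\ep\to0$, and then take the supremum over $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g$ be any metric on $M$ with invertible Dirac operator, and let $\ep>0$. Proposition~\ref{flat} provides a metric $g'$, flat near $p$ and $q$ and with invertible Dirac operator, such that $|\mu(M,g')-\mu(M,g)|<\ep$. Form the manifolds $M_L$ from $g'$. Since $\delta_L\to0$, Lemmas~\ref{key} and~\ref{easy} show that for large $L$ the Dirac operator of $M_L$ is invertible and $|\mu(M_L)-\mu(M,g')|<\ep$. Let $g_\ep^\#$ be the metric of such an $M_L$. Then $\mu(M^\#,g_\ep^\#)\to\mu(M,g)>0$ as $\ep\to0$, and the theorem follows from Lemma~\ref{variational}.
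\end{proof}

\section{The $\tau$-invariant of Riemann surfaces}\label{sec.surf}

For completeness we recall how Corollary~\ref{surfaces} follows, essentially as in \cite{AH08}. We use the following facts from \cite{At,Jo}. The invariant $\alpha(M,\chi)$ is a spin bordism invariant, and for every metric it equals the complex dimension of the space of positive harmonic half-spinors modulo~$2$. It is also the Arf invariant, taken in $\mathbb Z/2\mathbb Z$, of a quadratic form $q_\chi$ on $H_1(M,\mathbb Z/2\mathbb Z)$. This form vanishes on a simple closed curve exactly when the spin structure induced on the curve bounds a disk.

\begin{proof}[Proof of Corollary~\ref{surfaces}]
If $\alpha(M,\chi)=1$, then every metric has a harmonic spinor, so $\tau(M,\chi)=0$.

Let $\alpha(M,\chi)=0$. The bound $\tau\leq2\sqrt\pi$ holds on every spin surface \cite{Am03,AGHM}. We prove the opposite bound by induction on the genus. In genus $0$ it follows from B\"ar's inequality $\lambda_1^+(g)^2\Vol(S^2,g)\geq4\pi$ \cite{Ba}. In positive genus, $q_\chi$ vanishes on more than half of all classes, since its Arf invariant is $0$. It thus vanishes on a non-zero class, which is represented by a non-separating simple closed curve. Cut $M$ along this curve and glue in two disks. The spin structure extends over the disks, and we obtain a connected spin surface $(M',\chi')$ of smaller genus from which $(M,\chi)$ arises by $0$-dimensional surgery. By bordism invariance $\alpha(M',\chi')=0$. Corollary~\ref{monotone} now gives $\tau(M,\chi)\geq\tau(M',\chi')\geq2\sqrt\pi$.
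\end{proof}

\end{document}
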